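\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Compact families of isolated singularities and the optimal Euler number bound for Calabi--Yau manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove that the bound of Fang and Lu on the Euler number of a Calabi--Yau manifold moving in a compact smooth family is optimal: for threefolds the value $-24$ occurs. We also prove that the moduli spaces of isolated hypersurface singularities with fixed Milnor number contain compact subvarieties of arbitrarily large dimension.

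\parag{AMS Classification} 14 J 32, 14 D 07, 32 S 30, 32 G 13.

\parag{Key words} Complete family, Calabi--Yau manifold, Hodge bundle, $\mu$-constant family, moduli of singularities.

\section*{Introduction}

This article studies objects which vary holomorphically over a compact base and never degenerate. We consider two kinds of objects: germs of functions with an isolated critical point, and Calabi--Yau manifolds.\\

Our first result is local. Hertling [H.02] constructed the moduli space, for right equivalence, of germs with a given Milnor number. One would like to know whether this space is Stein, or at least whether holomorphic invariants separate its points. The corresponding moduli spaces are affine for homogeneous polynomials, by classical invariant theory, and for semiquasihomogeneous germs with fixed principal part, by [G-H-P.97]. See [Bu.19] for quasi-projectivity results on weighted hypersurfaces. We show in theorem \ref{local} that the general answer is negative. There is a compact curve already for three variables and Milnor number $24$, and there are compact subvarieties of dimension $[n/3]$ for $n$ variables.\\

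Our main result concerns a smooth, non isotrivial family of Calabi--Yau $n$-folds over a compact curve. Call it primitive when the Hodge structure of $H^k$ is locally constant for every $k<n$. This is automatic for $n=3$. Fang and Lu [F-L.05] proved that the Euler number of the fibers of a primitive family satisfies
$$(-1)^n\chi \geq 24 .$$
For $n=2$ this is an equality, and such families exist by [BKPS.98]. For $n\geq 3$ their theorem leaves two questions: is $24$ the best constant, and is primitivity needed? We prove in theorem \ref{sharp} that equality is attained for every $n\geq 3$. In particular $-24$ is exactly the largest Euler number of a Calabi--Yau threefold moving in a compact family. We also prove that the inequality fails without primitivity for $n=4$ and for all $n\geq 6$. We do not settle this last point for $n=5$.\\

The local examples and the extremal examples come from one mechanism: a curve stays fixed while points move on it. In both cases the variation is detected by the degree of the line bundle spanned by a volume form.

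Several tools of the second part are borrowed. K3 surfaces branched along curves of genus four are due to Kond\=o [Kon.02]; see [A-S.08] for automorphisms of order three in general. The quotients of products are those of Cynk and Hulek [C-H.07] and of Rohde [R.09]. Compact curves in $\mathcal{M}_g$ and in the complement of the diagonal of $C\times C$ are classical, see [H-M.98]. The Riemann--Roch identity of section 3 goes back to [BCOV.94]; see also [E-F-M.21].

\tableofcontents

\section{Compact families of isolated singularities.}

\subsection{Our situation.}

\parag{Notations} Throughout, $B$ is a smooth connected projective curve over $\C$. A {\bf base change} is the replacement of $B$ by another such curve, finite over it. After a base change of degree $m$, any given line bundle on $B$ has an $m$-th root.

Let $M^n_\mu$ be the set of right equivalence classes of germs $(\C^n,0)\to(\C,0)$ with Milnor number $\mu$. By [H.02] chapter 13 it is a complex space, and a holomorphic $\mu$-constant family over a manifold defines a holomorphic map to $M^n_\mu$. We use nothing else about this space.\\

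Fix positive integer weights $w_1,\dots,w_n$ for the coordinates of $\C^n$, and an integer $d>2\max w_i$. Let $G$ be the algebraic group of polynomial automorphisms of $\C^n$ which commute with the weighted action of $\C^*$. The jacobian determinant $J(\Phi)$ of $\Phi\in G$ is a constant.

\begin{defn}
A {\bf weighted family} over $B$ consists of an open covering $(U_i)$ and of
\begin{enumerate}[i)]
\item weighted homogeneous polynomials $f_i$ of degree $d$ with an isolated critical point, depending holomorphically on $t\in U_i$;
\item a holomorphic cocycle $\Phi_{ij}:U_i\cap U_j\to G$ such that $f_i\circ\Phi_{ij}=f_j$.
\end{enumerate}
Its {\bf volume bundle} $K$ is the line bundle spanned by $dz_1\wedge\dots\wedge dz_n$. It has local frames $e_i$ with $e_i=J(\Phi_{ij})\,e_j$.
\end{defn}

\begin{lemma}\label{degree zero}
If all members of a weighted family are right equivalent, then $\deg K=0$.
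\end{lemma}

\parag{proof} Let $g$ be one member. Its partial derivatives $g_i$ form a regular sequence. So a vector field which kills $g$ is a combination, with holomorphic coefficients, of the fields $g_i\partial_j-g_j\partial_i$. These have weighted degree $d-w_i-w_j>0$. In particular the stabilizer $\Gamma$ of $g$ in $G$ has zero Lie algebra, so it is finite.

Let $f$ be another member, and let $\varphi$ be a germ of biholomorphism with $f\circ\varphi=g$. We show that $\varphi$ may be taken in $G$ (compare [G-H-P.97] section 2). Let $\xi=\sum w_iz_i\partial_i$. The field $\varphi^*\xi-\xi$ kills $g$, so it strictly raises the weighted order. The components of $\varphi$ satisfy $(\varphi^*\xi)\varphi_i=w_i\varphi_i$. Comparing lowest terms, we see that $\varphi_i$ has weighted order $w_i$. The same holds for $\varphi^{-1}$. Hence the initial part $\varphi^0$ of $\varphi$ lies in $G$, and $f\circ\varphi^0=g$.

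So each $f_i$ takes its values in the orbit of $g$. This orbit is a locally closed smooth subvariety, and $G$ is a finite \'etale covering of it. After refining $(U_i)$ we find holomorphic maps $\gamma_i:U_i\to G$ with $f_i\circ\gamma_i=g$. The cocycle $\gamma_i^{-1}\Phi_{ij}\gamma_j$ has values in $\Gamma$, so $K$ has finite order. $\hfill\blacksquare$

\subsection{A fixed curve with a moving point.}

Let $k\geq 2$ and $d=2k+1$. Give $x=(x_0,x_1)$ the weight $1$ and $y$ the weight $k$. Fix a binary form $P(x)$ of degree $2k+2$ with simple roots. Then
$$C:=\{w^2=P(x)\}\subset\PP(1,1,k+1)$$
is a smooth hyperelliptic curve of genus $k$.

For $p\in C$ choose a representative $(a,c)$, with $a\in\C^2\setminus\{0\}$ and $c^2=P(a)$. Put $\ell(x):=\det(a,x)$ and choose a form $q(x)$ of degree $k+1$ with $q(a)=c$. Then $\ell$ divides $q^2-P$, and we define
\begin{equation*}
f_p(x,y):=\frac{(q+\ell y)^2-P}{\ell}=\ell y^2+2qy+\frac{q^2-P}{\ell}. \tag{1}
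\end{equation*}
This is a weighted homogeneous polynomial of degree $d$. Locally on $C$ the choices can be made holomorphically.

\begin{lemma}\label{isolated}
For every $p\in C$ the polynomial $f_p$ has an isolated critical point, with Milnor number $4k(k+1)$. Conversely, every polynomial with these weights and this degree which has an isolated critical point is of the form $(1)$.
\end{lemma}

\parag{proof} Put $w=q+\ell y$, so that $\ell f_p=w^2-P$. At a critical point we have $f_p=0$ by Euler's relation, and $2w=\partial_yf_p=0$. Hence $dP=0$ there, which gives $x=0$. On $\{x=0\}$ we have $df_p=y^2d\ell$, so $y=0$. The Milnor number is $(d-1)^2(d/k-1)=4k(k+1)$.

Conversely, write $f=\ell y^2+2qy+h$ and put $P:=q^2-\ell h$. We have $\ell\neq 0$, because the $y$-axis is not critical. Suppose that $dP(a)=0$ for some $a\neq 0$; then also $P(a)=0$. If $\ell(a)\neq0$, the point above $a$ where $w=0$ is critical for $f$. If $\ell(a)=0$, then $q(a)=0$ and $0=dP(a)=-h(a)\,d\ell$. So $\ell$ divides $f$, and the reducible surface $\{f=0\}$ is singular along a curve. Both cases are excluded, so $P$ has simple roots. $\hfill\blacksquare$\\

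Note that the Weierstrass points of $C$ are not exceptional in this lemma.

\begin{lemma}\label{gluing}
The right equivalence class of $f_p$ depends only on $p$. For any morphism $p:B\to C$, after a base change, the $f_{p(t)}$ form a weighted family with
$$\deg K=\frac{2(k-1)}{2k+1}\deg p .$$
\end{lemma}

\parag{proof} After a base change, the pull-back of $\mathcal{O}_{\PP^1}(-1)$ by $B\to C\to\PP^1$ has a $d$-th root $L$, of degree $-2\deg p/d$. Take local frames $\varepsilon_i$ of $L$, with $\varepsilon_j=v_{ij}\varepsilon_i$. Use $\varepsilon_i^d$ as the vector $a$ on $U_i$, and let $\ell_i,q_i,f_i$ be the corresponding data. Then
$$\ell_j=v_{ij}^d\,\ell_i \qquad {\rm and}\qquad q_j=q_i+\ell_ih_{ij},$$
where $h_{ij}$ is a form of degree $k$. The map $\Theta_{ij}(x,y):=(x,h_{ij}+v_{ij}^dy)$ is the only element of $G$ which fixes $x$ and pulls back $q_i+\ell_iy$ to $q_j+\ell_jy$. So the $\Theta_{ij}$ form a cocycle, and $(1)$ gives $f_i\circ\Theta_{ij}=v_{ij}^df_j$.

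Let $\Phi_{ij}$ be the composition of $\Theta_{ij}$ with the weighted action of $v_{ij}^{-1}$, which is central in $G$. This is again a cocycle, and $f_i\circ\Phi_{ij}=f_j$. The same computation at a single point proves the first assertion. Finally $J(\Phi_{ij})=v_{ij}^{d-(k+2)}=v_{ij}^{k-1}$, so $K\simeq L^{1-k}$. $\hfill\blacksquare$

\subsection{The theorem.}

\begin{thm}\label{local}
Let $k\geq 2$.
\begin{enumerate}[i)]
\item Every isolated singularity defined by a polynomial with weights $(1,1,k)$ and degree $2k+1$ lies on a compact curve in $M^3_{4k(k+1)}$.
\item For $n\geq 3$ and $m=[n/3]$ there are an integer $\mu$ and a holomorphic map $C^m\to M^n_\mu$ with finite fibers.
\end{enumerate}
So for every $n\geq3$ some $M^n_\mu$ is not Stein, and holomorphic functions do not separate its points.
\end{thm}

\parag{proof} Send $(p_1,\dots,p_m)$ to the class of the sum, in separate variables,
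$$f_{p_1}+\dots+f_{p_m}+u_1^d+\dots+u_{n-3m}^d .$$
The two previous lemmas show that this is a well defined holomorphic map to some $M^n_\mu$. If a fiber were infinite, it would contain the image of a non constant morphism $B\to C^m$. After a base change the sum is a weighted family over $B$, whose volume bundle is the tensor product of those of the summands. It has positive degree by lemma \ref{gluing}, and this contradicts lemma \ref{degree zero}. This proves ii). The case $n=3$ and the converse in lemma \ref{isolated} give i). $\hfill\blacksquare$

\section{Calabi--Yau families with an automorphism of order three.}

\subsection{Our situation.}

A {\bf Calabi--Yau manifold} is a simply connected projective manifold of dimension $n\geq2$, with trivial canonical bundle, such that $h^{p,0}=0$ for $0<p<n$.

\parag{The situation $(@)$} We consider a smooth projective morphism $\pi:\mathcal{X}\to B$ whose fibers $X_t$ are Calabi--Yau $n$-folds. It is {\bf isotrivial} when all fibers are isomorphic. We write $\chi$ for their Euler number, $F^p\mathcal{H}^k$ for the Hodge bundles, and $\lambda:=\pi_*\omega_{\mathcal{X}/B}=F^n\mathcal{H}^n$.\\

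We use the following consequence of the curvature formula of Griffiths [G.70]:
\begin{equation*}
\deg F^p\mathcal{H}^k\geq 0,\quad\text{with equality if and only if $F^p\mathcal{H}^k$ is a flat subbundle.} \tag{G}
\end{equation*}

\begin{lemma}\label{positive}
In the situation $(@)$ we have $\deg\lambda\geq 0$. The family is isotrivial if and only if it is locally trivial, and if and only if $\deg\lambda=0$.
\end{lemma}

\parag{proof} Isotrivial families are locally trivial by the theorem of Fischer and Grauert. Contraction with a volume form identifies $H^1(X_t,T_{X_t})$ with $H^{n-1,1}(X_t)$. So this space has constant dimension, and $\lambda$ is a flat subbundle exactly when the Kodaira--Spencer map vanishes identically. By the theorem of Kodaira and Spencer this means local triviality. Now apply (G). $\hfill\blacksquare$\\

Let $\zeta=e^{2i\pi/3}$. We consider the following conditions on a $B$-automorphism $\sigma$ of $\mathcal{X}$.

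\parag{Hypothesis $(H1)$} The automorphism $\sigma$ has order three and multiplies the volume forms of the fibers by $\zeta$. Its fixed locus is not empty, and all its components have codimension at most $2$.

\parag{Hypothesis $(H2)$} The hypothesis $(H1)$ holds and the fixed locus is a divisor.\\

Near a fixed point $\sigma$ is linear in suitable relative coordinates, so the fixed locus is smooth over $B$. Under $(H1)$ the normal eigenvalues are either $(\zeta)$ or $(\zeta^2,\zeta^2)$, because their product is $\zeta$. Let $\phi$ be the Euler number of the fixed locus in a fiber, and put
\begin{equation*}
\alpha:=\frac{\chi+8\phi}{3},\qquad \beta:=\frac{\chi-\phi}{3},\qquad\text{so that}\qquad \chi=\frac{\alpha+8\beta}{3}. \tag{2}
\end{equation*}
We use the same notations for the constant family $\mathcal{E}=E\times B$, where $E=\C/\Z[\zeta]$ carries the multiplication by $\zeta$. It satisfies $(H2)$, with $\phi=3$ and $(\alpha,\beta)=(8,-1)$.

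\subsection{Two families of K3 surfaces.}

Call {\bf trigonal family} a flat projective family $\mathcal{C}\to B$ of integral curves of arithmetic genus $4$, with a finite $B$-morphism of degree $3$ to a $\PP^1$-bundle $\mathcal{P}\to B$.

\begin{lemma}\label{curves}
There are trigonal families of each of the following kinds.
\begin{enumerate}[a)]
\item $\mathcal{C}$ is obtained from $C\times B$, where $C$ is a fixed non hyperelliptic curve of genus $3$, by gluing the graphs of two maps $r,s:B\to C$. These graphs are disjoint, and $r,s$ are not both constant.
\item The fibers of $\mathcal{C}$ are smooth and not all isomorphic.
\end{enumerate}
\end{lemma}

\parag{proof} a) The difference map $C\times C\to Jac(C)$ is not constant, and the preimage of $0$ is the diagonal. So the preimage of an ample divisor which avoids $0$ is a non empty curve disjoint from the diagonal. The normalization of one of its components gives $B$, $r$ and $s$.

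As $C$ is not hyperelliptic, $\vert K_C-r(t)-s(t)\vert$ consists of one divisor of degree $2$ for each $t$. After a base change we may choose a point $p(t)$ of this divisor, depending holomorphically on $t$. The systems $\vert K_C-p(t)\vert$ are pencils of degree $3$ without base point. They define a finite morphism $C\times B\to\mathcal{P}$ of degree $3$, which takes the same value at $r(t)$ and $s(t)$.

Gluing the two graphs gives a flat projective family $\mathcal{C}$ of curves with one node (see [Kn.83]). The morphism to $\mathcal{P}$ factors through $\mathcal{C}$.

b) The space $\mathcal{M}_4$ has a projective compactification, that of Satake, whose boundary has codimension at least $2$ (see [H-M.98] chapter 2). The hyperelliptic locus has codimension $2$. So a general complete intersection curve avoids both, and a finite cover of it carries a family of smooth non hyperelliptic curves. Each of them has one or two line bundles of degree $3$ with $h^0=2$, and these have no base point. After a base change, one such bundle is defined on the whole family. It gives the morphism to $\mathcal{P}$. $\hfill\blacksquare$

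\begin{prop}\label{K3}
There are smooth projective families of K3 surfaces $\mathcal{S}$ and $\mathcal{S}'$ over compact curves, both with $\deg\lambda>0$, and with automorphisms such that
\begin{enumerate}[a)]
\item $\mathcal{S}$ satisfies $(H1)$. The fixed locus in every fiber is the disjoint union of a point and of the same curve $C$ of genus $3$. So $(\alpha,\beta)=(0,9)$.
\item $\mathcal{S}'$ satisfies $(H2)$. The fixed locus in a fiber is a curve of genus $4$. So $(\alpha,\beta)=(-8,10)$.
\end{enumerate}
\end{prop}

\parag{proof} Start from a family given by lemma \ref{curves}. The surface $\mathcal{C}$ is Gorenstein and $\mathcal{P}$ is smooth, so $\mathcal{C}\to\mathcal{P}$ is a flat Gorenstein cover of degree $3$. By [C-E.96] such a cover embeds, as a divisor of relative degree $3$, in a $\PP^1$-bundle $\mathcal{F}\to\mathcal{P}$.

The fiber $F_t$ is a Hirzebruch surface. Let $l$ be the class of a ruling, and $\Sigma$ a section with $\Sigma^2=-e$. Write $\mathcal{C}_t\sim3\Sigma+ml$. As $K_{F_t}\sim-2\Sigma-(2+e)l$, the adjunction formula gives $4m-6-6e=6$. So $m=3+3e/2$, and $L_t:=K_{F_t}+\mathcal{C}_t$ satisfies
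$$\mathcal{C}_t\sim 3L_t,\qquad K_{F_t}\sim-2L_t,\qquad L_t\cdot l=1 .$$
Hence $\mathcal{O}(\mathcal{C})\otimes\big(\omega_{\mathcal{F}/B}(\mathcal{C})\big)^{-3}$ comes from $B$. After a base change it is a cube. We obtain a line bundle $\mathcal{L}$ on $\mathcal{F}$ with $\mathcal{L}^3=\mathcal{O}(\mathcal{C})$, which restricts to $L_t$ on $F_t$. Let $\bar{\mathcal{S}}\to\mathcal{F}$ be the associated cyclic triple cover, and $\sigma$ the multiplication by $\zeta$ in $\mathcal{L}$.

In case b) the family $\bar{\mathcal{S}}$ is smooth over $B$, and we call it $\mathcal{S}'$. In case a), let $N$ be the section formed by the nodes. Near a point of $N$ the family $\mathcal{C}$ is the product of $\{xy=0\}$ with a disc. Extensions of $x,y$ to $\mathcal{F}$ are relative coordinates. So $\bar{\mathcal{S}}$ is there the product of the $A_2$ singularity $w^3=xy$ with a disc. We blow up the reduced singular section and obtain a smooth projective family $\mathcal{S}$, crepant over $\bar{\mathcal{S}}$. The resolution of $w^3=xy$ has the three charts
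\begin{equation*}
(x,\ w/x),\qquad (x/w,\ y/w),\qquad (y,\ w/y). \tag{3}
\end{equation*}
The map $w\mapsto\zeta w$ acts on them with eigenvalues $(1,\zeta)$, $(\zeta^2,\zeta^2)$ and $(1,\zeta)$. So the fixed locus in $S_t$ is the union of the normalization $C$ of $\mathcal{C}_t$ and of one isolated point.

In both cases the relative canonical bundle is the pull-back of $\omega_{\mathcal{F}/B}\otimes\mathcal{L}^2$. This last bundle is trivial on each $F_t$, so it is the pull-back of $\lambda$. The bundles $\mathcal{O}$, $L_t^{-1}$ and $L_t^{-2}=K_{F_t}$ have no $H^1$ on $F_t$, and $A_2$ is a rational singularity. So the fibers are K3 surfaces. The action on the volume form is read along the fixed curve, and it is $\zeta$. The values of $(\alpha,\beta)$ follow from $\chi=24$, with $\phi=-3$ in case a) and $\phi=-6$ in case b).

It remains to prove $\deg\lambda>0$. In case a) put
$$\psi:=\deg r^*\omega_C+\deg s^*\omega_C=4(\deg r+\deg s)>0 .$$
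Along $N$ the bundle $T_{\mathcal{F}/B}$ is the sum of the tangent lines to the two branches. So $\omega_{\mathcal{F}/B}$ has degree $\psi$ on $N$. The quadratic part of the equation of $\mathcal{C}$ identifies the tensor product of these two lines with $\mathcal{O}(\mathcal{C})_{\vert N}$. So $\mathcal{L}$ has degree $-\psi/3$ on $N$. This gives
$$\deg\lambda=\psi-2\psi/3=\psi/3>0 .$$
In case b), if $\deg\lambda=0$ the family is locally trivial by lemma \ref{positive}. A K3 surface has no non zero vector field, so $\sigma$ is constant in a local trivialization. Then all the fixed curves are isomorphic, which is false. $\hfill\blacksquare$

\subsection{The product of two families.}

The next proposition is a relative form of a construction of [C-H.07]. We give the proof because we need to follow the fixed loci.

\begin{prop}\label{product}
Let $(\mathcal{Z},\sigma)$ be a family in the situation $(@)$ satisfying $(H1)$. Let $(\mathcal{W},\tau)$ be either $\mathcal{E}$, or a family in the situation $(@)$ satisfying $(H2)$, over the same base. Put $g:=(\sigma,\tau^{-1})$. Let $\mathcal{Z}*\mathcal{W}$ be the blow-up of the reduced singular locus of $(\mathcal{Z}\times_B\mathcal{W})/g$, and $\rho$ the automorphism induced by $(1,\tau)$. Then
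\begin{enumerate}[i)]
\item $\mathcal{Z}*\mathcal{W}$ is in the situation $(@)$, and $\rho$ satisfies $(H1)$;
\item $\lambda(\mathcal{Z}*\mathcal{W})=\lambda(\mathcal{Z})\otimes\lambda(\mathcal{W})$;
\item the numbers $\alpha$ and $\beta$ are multiplicative for $*$.
\end{enumerate}
\end{prop}

\parag{proof} The fixed locus of $g$ is the product of the two fixed loci. Near one of its points we linearize $\sigma$ and $\tau$ in relative coordinates. Up to a smooth factor with trivial action, which contains the base, there are two models.

In the first model $g(x,w)=(\zeta x,\zeta^2w)$. The quotient is the $A_2$ singularity with coordinates $x^3,w^3,xw$, and $\rho$ multiplies the last one by $\zeta$. The blow-up is the crepant resolution $(3)$. The exceptional fiber is a chain of two lines, which are distinguished by the eigenlines of $g$. It contains three fixed points of $\rho$.

In the second model $g(x_1,x_2,w)=\zeta^2(x_1,x_2,w)$. The blow-up is the total space of $\mathcal{O}_{\PP^2}(-3)$, which is a crepant resolution. In the charts $(x_1^3,x_2/x_1,w/x_1)$ and $(w^3,x_1/w,x_2/w)$ the eigenvalues of $\rho$ are $(1,1,\zeta)$ and $(1,\zeta^2,\zeta^2)$. The third chart is like the first. The fixed locus of $\rho$ in the exceptional $\PP^2$ is a line and a point.

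So $\mathcal{Z}*\mathcal{W}$ is smooth and projective over $B$. The product of the two volume forms is $g$-invariant and induces a volume form on each fiber, which $\rho$ multiplies by $\zeta$. This proves ii).

We now work in one fiber $Z*W$. The three lifts of $\rho$ to $Z\times W$ are $(1,\tau)$, $(\sigma,1)$ and $(\sigma^2,\tau^2)$, and the last one has the same fixed points as $g$. So, outside the exceptional set, the fixed locus of $\rho$ is the disjoint union
\begin{equation*}
\big((Z\setminus Z^\sigma)/\sigma\big)\times W^\tau\quad\sqcup\quad Z^\sigma\times\big((W\setminus W^\tau)/\tau\big). \tag{4}
\end{equation*}
With the two models this proves $(H1)$.

By Hartogs' theorem, a holomorphic form on $Z*W$ gives a $g$-invariant form on $Z\times W$. The holomorphic forms on $Z\times W$ are spanned by $1$, $\omega_Z$, $\omega_W$ and $\omega_Z\wedge\omega_W$. Only the first and the last are invariant. So $h^{p,0}=0$ in the intermediate degrees.

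The quotient of a simply connected manifold by a properly discontinuous group is simply connected when the group is generated by elements with fixed points [A.68]. If $W$ is simply connected this applies to $g$. If $W=E$ it applies to the group generated by the maps $(z,u)\mapsto(\sigma z,\zeta^{-1}u+c)$ of $Z\times\C$, where $c\in\Z[\zeta]$. So $(Z\times W)/g$ is simply connected. Resolving quotient singularities does not change the fundamental group ([Kol.93] theorem 7.8). This proves i).

Let $\chi,\phi$ and $\chi',\phi'$ be the Euler numbers attached to $Z$ and $W$. In both models the exceptional fiber and its fixed locus have Euler number $3$. Using $(4)$ we find
\begin{align*}
\chi(Z*W)&=\tfrac13(\chi\chi'-\phi\phi')+3\phi\phi',\\
\phi(Z*W)&=\tfrac13\big((\chi-\phi)\phi'+\phi(\chi'-\phi')\big)+3\phi\phi' .
\end{align*}
Hence $9\alpha(Z*W)=(\chi+8\phi)(\chi'+8\phi')$ and $9\beta(Z*W)=(\chi-\phi)(\chi'-\phi')$. This is iii). $\hfill\blacksquare$

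\parag{Notation} We write $\mathcal{Z}*\mathcal{E}^m$ for the result of $m$ successive products with $\mathcal{E}$.

\begin{lemma}\label{constant}
Let $n\geq2$ and $\mathcal{X}=\mathcal{S}*\mathcal{E}^{n-2}$. For $k\neq n$ the Hodge structure of $H^k(X_t)$ is locally constant on $B$.
\end{lemma}

\parag{proof} Let $C$ be the fixed curve of genus $3$. Say that a variety is {\bf of type $C$} if the weight graded pieces of its rational cohomology with compact supports are sums of Tate twists of $\Q$ and of simple factors of $H^1(C,\Q)$. This property passes to connected components and to projective bundles. If it holds for two among a variety, a closed subvariety and its complement, it holds for the third.

We prove by induction on $n$ that each fiber $(Z,\sigma)$ of $\mathcal{X}$ has the following properties.
\begin{enumerate}[1)]
\item $Z^\sigma$ and $Z/\sigma$ are of type $C$.
\item $\sigma$ acts trivially on $H^k(Z,\Q)$ for $k\neq n$.
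\end{enumerate}
For $n=2$ this follows from proposition \ref{K3}, because the invariant part of $H^2$ has type $(1,1)$.

Assume them for $Z$. Put $Y=(Z\times E)/g$. Its singular locus $\Delta$ consists of three copies of $Z^\sigma$. Let $\tilde\Delta\subset Z*E$ be the exceptional set. Over a component of $\Delta$ it is either a $\PP^2$-bundle, or two $\PP^1$-bundles glued along a section. So $\tilde\Delta$ is of type $C$, and $\rho$ acts trivially on its cohomology.

The fixed locus of $\rho$ is the union of $(4)$ and of sections and $\PP^1$-bundles over components of $\Delta$. So it is of type $C$. The quotient $(Z*E)/\rho$ is obtained from $Y/\rho=(Z/\sigma)\times\PP^1$ by replacing $\Delta$ with $\tilde\Delta/\rho$. So it is also of type $C$, and 1) is proved.

The exact sequences of the pairs $(Z*E,\tilde\Delta)$ and $(Y,\Delta)$ show that, for an eigenvalue $\xi\neq1$ of $\rho$,
$$H^*(Z*E,\C)_\xi\simeq H^*(Y,\C)_\xi=H^*(Z,\C)_\xi\otimes H^*(E,\C)_\xi .$$
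This space is concentrated in degree $n+1$, and 2) is proved.

For $k\neq n$ we now have $H^k(X_t,\Q)=H^k(X_t/\sigma,\Q)$, and $X_t/\sigma$ is of type $C$. So only countably many isomorphism classes of rational Hodge structures occur. On a disc in $B$ the period map then has countable image, so it is constant. $\hfill\blacksquare$

\section{The sharpness theorem.}

\subsection{The bound.}

\begin{defn}
A family in the situation $(@)$ is {\bf primitive} when the Hodge structure of $H^k(X_t)$ is locally constant on $B$ for all $k<n$.
\end{defn}

Every family of threefolds is primitive, since $H^1=0$ and $H^2$ has type $(1,1)$. Fang and Lu impose the condition on the whole moduli space, but their argument uses it only along the curve. We recall their result in this form, together with the case of equality.

\begin{prop}[Fang--Lu]\label{bound}
A primitive family which is not isotrivial satisfies $(-1)^n\chi\geq24$. Equality holds if and only if $F^p\mathcal{H}^n$ is a flat subbundle for $2\leq p\leq n-1$.
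\end{prop}

\parag{proof} Let $x_i$ be the Chern roots of $T_{\mathcal{X}/B}$. Differentiating $\prod_i(1-ue^{-x_i})\frac{x_i}{1-e^{-x_i}}$ at $u=1$ gives
$$\sum_p(-1)^pp\ ch(\Omega^p_{\mathcal{X}/B})\,td(T_{\mathcal{X}/B})=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n .$$
Here $c_1=-\pi^*c_1(\lambda)$. So the Grothendieck--Riemann--Roch theorem gives
$$\sum_{k=0}^{2n}(-1)^k\sum_{p\geq1}\deg F^p\mathcal{H}^k=\frac{\chi}{12}\deg\lambda .$$
By primitivity and duality only $k=n$ contributes. We have $F^n\mathcal{H}^n=\lambda$ and $\mathcal{H}^n/F^1\mathcal{H}^n=\lambda^{-1}$, so $F^n$ and $F^1$ both have degree $\deg\lambda$. Therefore
$$\big((-1)^n\chi-24\big)\deg\lambda=12\sum_{p=2}^{n-1}\deg F^p\mathcal{H}^n .$$
We conclude by (G) and lemma \ref{positive}. $\hfill\blacksquare$

\subsection{The main result.}

\begin{thm}\label{sharp}
\begin{enumerate}[i)]
\item For every $n\geq3$ there is a smooth projective family of Calabi--Yau $n$-folds over a compact curve which is primitive, not isotrivial, and satisfies $\chi=(-1)^n\,24$.
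\item The largest Euler number of a Calabi--Yau threefold which moves in a non isotrivial smooth projective family over a compact curve is $-24$. It is attained with $(h^{1,1},h^{2,1})=(14,26)$.
\item For $n=4$ and for every $n\geq6$ there is a non isotrivial smooth projective family of Calabi--Yau $n$-folds over a compact curve with $(-1)^n\chi<0$.
\end{enumerate}
\end{thm}

\parag{proof} All the families below are in the situation $(@)$ and have $\deg\lambda>0$, by propositions \ref{K3} and \ref{product}. So they are not isotrivial.

For i) take $\mathcal{S}*\mathcal{E}^{n-2}$. It is primitive by lemma \ref{constant}. It has $(\alpha,\beta)=(0,(-1)^n9)$, so $(2)$ gives $\chi=(-1)^n24$.

The first assertion of ii) follows from i) and proposition \ref{bound}. On a fiber $S$ of $\mathcal{S}$, let $\nu$ be the rank of the invariant part of $H^2$. The Lefschetz formula gives $2+\nu-(22-\nu)/2=-3$, so $\nu=4$. Hence $(S\times E)/g$ has $b_2=5$. The resolution adds two divisors over each of three curves, and one over each of three points. So $h^{1,1}=5+6+3=14$, and $\chi=-24$ gives $h^{2,1}=26$.

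For iii), if $n\geq4$ is even take $\mathcal{S}'*\mathcal{E}^{n-2}$. If $n\geq7$ is odd take $(\mathcal{S}'*\mathcal{S}')*\mathcal{E}^{n-4}$. By $(2)$ their Euler numbers are respectively
$$\frac{80-8^{n-1}}{3}<0\qquad{\rm and}\qquad\frac{8^{n-2}-800}{3}>0 .$$
$\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}
\item For $n=3$, equality in proposition \ref{bound} means that the Griffiths intermediate Jacobian is locally constant. So the threefolds of ii) vary over a compact curve while their intermediate Jacobians, as complex tori, are all isomorphic.
\item For $n\geq4$ the families of i) are primitive along the base. We do not claim primitivity on the whole moduli space.
\item The Hodge line bundle of a Calabi--Yau moduli space has been expected to be flat; see [D-M-S.22] and [S.24]. This fails for any moduli space which receives one of the above curves, because $\deg\lambda>0$.
\end{enumerate}

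\parag{Questions} Does iii) hold for $n=5$? Are the spaces $M^2_\mu$ Stein?

\section{Bibliography}

\begin{itemize}

\item{[A.68]} Armstrong, M. A. {\it The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), p. 299-301.

\item{[A-S.08]} Artebani, M. and Sarti, A. {\it Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. 342 (2008), p. 903-921.

\item{[BCOV.94]} Bershadsky, M., Cecotti, S., Ooguri, H. and Vafa, C. {\it Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994), p. 311-427.

\item{[BKPS.98]} Borcherds, R., Katzarkov, L., Pantev, T. and Shepherd-Barron, N. {\it Families of K3 surfaces}, J. Alg. Geom. 7 (1998), p. 183-193.

\item{[Bu.19]} Bunnett, D. {\it On the moduli of hypersurfaces in toric orbifolds}, arXiv:1906.00272.

\item{[C-E.96]} Casnati, G. and Ekedahl, T. {\it Covers of algebraic varieties I}, J. Alg. Geom. 5 (1996), p. 439-460.

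\item{[C-H.07]} Cynk, S. and Hulek, K. {\it Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. 50 (2007), p. 486-503.

\item{[D-M-S.22]} Donagi, R., Macerato, M. and Sharpe, E. {\it On the global moduli of Calabi-Yau threefolds}, Asian J. Math. 26 (2022), p. 585-612.

\item{[E-F-M.21]} Eriksson, D., Freixas i Montplet, G. and Mourougane, C. {\it BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures}, Duke Math. J. 170 (2021), p. 379-454.

\item{[F-L.05]} Fang, H. and Lu, Z. {\it Generalized Hodge metrics and BCOV torsion on Calabi-Yau moduli}, J. reine angew. Math. 588 (2005), p. 49-69.

\item{[G-H-P.97]} Greuel, G.-M., Hertling, C. and Pfister, G. {\it Moduli spaces of semiquasihomogeneous singularities with fixed principal part}, J. Alg. Geom. 6 (1997), p. 169-199.

\item{[G.70]} Griffiths, P. {\it Periods of integrals on algebraic manifolds III}, Publ. Math. IHES 38 (1970), p. 125-180.

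\item{[H-M.98]} Harris, J. and Morrison, I. {\it Moduli of curves}, Graduate Texts in Math. 187, Springer (1998).

\item{[H.02]} Hertling, C. {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151 (2002).

\item{[Kn.83]} Knudsen, F. {\it The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), p. 161-199.

\item{[Kol.93]} Koll\'ar, J. {\it Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), p. 177-215.

\item{[Kon.02]} Kond\=o, S. {\it The moduli space of curves of genus 4 and Deligne-Mostow's complex reflection groups}, Adv. Stud. Pure Math. 36 (2002), p. 383-400.

\item{[R.09]} Rohde, J. C. {\it Cyclic coverings, Calabi-Yau manifolds and complex multiplication}, Lecture Notes in Math. 1975, Springer (2009).

\item{[S.24]} Sharpe, E. {\it An overview of Bagger-Witten line bundles}, arXiv:2412.09198.

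\end{itemize}

\end{document}
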